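# Microstructure lowers the critical mass: threshold NLS ground states on periodic and defected graphs, and the positive slope conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the first correction to homogenization for the focusing nonlinear Schrödinger equation at the bottom of the spectrum of a periodic medium. The correction is a sum of squares, and it vanishes only for flat media. It follows that every $\mathbb Z^d$-periodic metric graph, $d\ge2$, has a ground state at the critical mass for $p=2+4/d$. For the square grid this was asked by Adami, Dovetta, Serra and Tilli. The same formula proves the positive slope conjecture of Ilan and Weinstein. We then show that every set of defects strictly lowers the critical mass of the square grid, and we characterize the defects that preserve the two-dimensional Sobolev inequality.

## 1. Introduction

### 1.1 Known results

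On a metric graph $\mathcal G$ put
$$T(u)=\|u'\|_2^2,\qquad M(u)=\|u\|_2^2,\qquad N(u)=\|u\|_p^p,\qquad E=\tfrac12T-\tfrac1pN .$$
A *ground state of mass $\mu$* attains $\mathcal E_{\mathcal G}(\mu)=\inf\{E(u):M(u)=\mu\}$. The *critical mass* is $\mu_{p,\mathcal G}=\inf\{\mu:\mathcal E_{\mathcal G}(\mu)<0\}$.

**Periodic graphs.** Adami, Dovetta, Serra and Tilli [ADST] discovered the *dimensional crossover* on the square grid $\mathcal Q$. For $2<p<4$, ground states exist at every mass. For $4\le p<6$ the critical mass is positive, and ground states exist above it but not below it. They exist at the critical mass when $p>4$.

The case $p=4$, $\mu=\mu_{4,\mathcal Q}$ was left open, and it is still undecided in the recent account [BCDT]. The difficulty is that minimizing sequences may spread out and approach the soliton of $\mathbb R^2$.

The crossover was extended to other periodic graphs in [AD, ADR, SV]. Dovetta [D] proved that ground states on fine cubic grids converge to Euclidean solitons, and compared the Gagliardo–Nirenberg constants. He and Ji [HJ] obtained error bounds of up to first order in the mesh for the cubic lattice. They also proved that its sharp constants are attained for $p$ equal or close to the Sobolev exponent, and gave attainment results for cubic metric grids.

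**Periodic potentials.** Ilan and Weinstein [IW] constructed solitons bifurcating from the lowest band edge of $-\Delta+V$. For the critical power they computed the slope $\zeta_{1*}$ of mass against frequency at the edge. Their *positive slope conjecture* states that $\zeta_{1*}>0$ for every nonconstant periodic $V$. They verified it for small potentials in dimension one. I know of no proof of the general case.

**Defected grids.** Dovetta and Tentarelli [DT] asked which removals of edges from $\mathcal Q$ preserve the crossover. They gave sufficient conditions for the two-dimensional Sobolev inequality. They proved existence of ground states, apart from the endpoint, for three classes of defects. For two of these classes they showed that defects lower the energy. The half-grid and the quarter-grid were added in [BCDT]. At $p=4$ both papers give only $\mu_{4,\mathcal G}\le\mu_{4,\mathcal Q}$.

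### 1.2 The main theorem

Let $d\ge1$ and $2<p<2^*$, where $2^*=2d/(d-2)$ for $d\ge3$ and $2^*=\infty$ otherwise. A *periodic medium* $(X,\Gamma,m,n)$ is one of the following.

* **(G)** $X$ is a connected metric graph with edges of finite length. The group $\mathbb Z^d$ acts freely on it by length-preserving automorphisms, with finite quotient. Here $\Gamma(u,v)=u'v'\,dx$, and $m,n$ are nonzero invariant positive Radon measures.
* **(E)** $X=\mathbb R^d$, and $\mathbb Z^d$ acts by a lattice of translations. Here $\Gamma(u,v)=a\nabla u\cdot\nabla v\,dx$, with $a$ periodic, Hölder continuous, symmetric and positive definite. The measures $m,n$ have periodic densities lying between two positive constants.

Put $T(u,v)=\int d\Gamma(u,v)$, $T(u)=T(u,u)$, $M(u)=\int u^2dm$, $N(u)=\int|u|^pdn$ and $\psi(t)=|t|^{p-2}t$. We study real solutions $u\in H^1(X)$ of
$$T(u,v)+\lambda\int uv\,dm=\int\psi(u)v\,dn\qquad\text{for all }v\in H^1(X),\tag{1}$$
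and the level
$$J(\lambda)=\inf_u\frac{T(u)+\lambda M(u)}{N(u)^{2/p}},\qquad\lambda>0 .$$
Let $R$ be the positive radial solution of $-\Delta R+R=R^{p-1}$ in $H^1(\mathbb R^d)$. Set
$$\rho=\|R\|_p^p,\qquad\theta=1-\frac d2+\frac dp\in(0,1),\qquad s=\frac2{p-2}-\frac d2 .$$

As recalled in Section 2, there are a map $\Phi:X\to\mathbb R^d$ with harmonic components and an invertible matrix $\Lambda$ such that
$$\Phi(gx)=\Phi(x)+\Lambda g\quad(g\in\mathbb Z^d),\qquad\langle\Gamma(\Phi_i,\Phi_j)\rangle=\delta_{ij}\langle m\rangle .\tag{2}$$
Here $\langle\nu\rangle=\nu(C_0)/|\det\Lambda|$ for an invariant measure $\nu$, and $C_0$ is a bounded fundamental domain.

Let $\bar m=\langle m\rangle$ and $\bar n=\langle n\rangle$. We *normalize* the medium by dividing $\Gamma$ and $m$ by $\bar m$, and $n$ by $\bar n$. This only multiplies the solutions of (1) by a constant. In a normalized medium the measures
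$$\nu_0=n-m,\qquad\nu_{ij}=\Gamma(\Phi_i,\Phi_j)-\delta_{ij}m$$
have mean zero. We call the medium *flat* if they all vanish.

Let $k,l$ run over the index $0$ and all pairs $ij$. Let $\chi_k$ be the periodic solution of $T(\chi_k,v)=\int v\,d\nu_k$ with $\langle\chi_kn\rangle=0$. For families $H=(H_k)$ and $H'=(H'_k)$ of functions on $\mathbb R^d$, define
$$[H,H']=\sum_{k,l}\langle\Gamma(\chi_k,\chi_l)\rangle\int_{\mathbb R^d}H_kH'_l .$$
Finally set
$$F_0=R^{p-1},\qquad F_{ij}=\partial_{ij}R,\qquad\kappa=[F,F].$$

A *band-edge family* is a family of solutions $u_\lambda$ of (1), with $\lambda=\varepsilon^2\downarrow0$, such that for some $y_\lambda\in\mathbb R^d$
$$\varepsilon^d\int\big|\varepsilon^{-2/(p-2)}u_\lambda-R(\varepsilon\Phi-y_\lambda)\big|^p\,dn\to0 .$$

**Theorem A.** *In every normalized periodic medium the following hold.*

(a) *$\kappa\ge0$, with equality if and only if the medium is flat.*

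(b) *$J(\lambda)$ is attained for every $\lambda>0$. Suitable multiples of the nonnegative minimizers form a band-edge family, and as $\lambda\downarrow0$*
$$J(\lambda)=\rho^{1-2/p}\lambda^\theta\big(1-\kappa\lambda/\rho+o(\lambda)\big).$$

(c) *Every band-edge family satisfies*
$$M(u_\lambda)=\lambda^s\big(\|R\|_2^2-(s+2)\kappa\lambda+o(\lambda)\big).$$

(d) *Suppose $p=2+4/d$ and the medium is not flat. Then for every band-edge family and all small $\lambda$ there is $v$ with*
$$\int u_\lambda v\,dm=0,\qquad T(v)+\lambda M(v)<\int\psi'(u_\lambda)v^2dn .$$
*In particular $u_\lambda$ is not a local minimizer of the energy at fixed mass.*

For positive solutions, (d) is the classical condition for linear instability [Gr].

### 1.3 Consequences

At $p=2+4/d$ we have $s=0$. In the original units, the mass in (c) then tends to the *homogenized critical mass*
$$\mu_{\rm hom}=\bar m\,(\bar m/\bar n)^{d/2}\|R\|_2^2 .$$

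**Theorem B.** *Let $\mathcal G$ be any connected $\mathbb Z^d$-periodic metric graph, $d\ge2$, with $m=n=dx$.*

(i) *For $2<p<2^*$, the best constant in*
$$\|u\|_p^p\le K\|u\|_2^{\theta p}\|u'\|_2^{(1-\theta)p}$$
*is attained. It is strictly larger than $\bar n\,\bar m^{-p/2}$ times the best constant of $\mathbb R^d$.*

(ii) *For $2<p<2+4/d$, ground states exist at every mass. For $2+4/d\le p<6$ we have $\mu_{p,\mathcal G}>0$, and ground states exist if and only if $\mu\ge\mu_{p,\mathcal G}$. At $p=2+4/d$ we have $\mu_{p,\mathcal G}<\mu_{\rm hom}$.*

*Part* (i) *also holds on every discrete periodic graph, for all $d\ge1$.*

On cubic lattices and cubic grids, part (i) overlaps with [HJ] and [W2]. Theorem B requires no symmetry beyond periodicity.

For example, on $\mathcal Q$ we have $\Phi(x)=\sqrt2\,x$ and $\bar m=1$. The corrector $\chi_{11}=-\chi_{22}$ equals $t(1-t)/2$ on horizontal edges and $-t(1-t)/2$ on vertical ones. Hence
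$$\kappa=\tfrac1{12}\|\partial_{11}R-\partial_{22}R\|_2^2=\tfrac1{24}\|\Delta R\|_2^2,$$
and $\mu_{4,\mathcal Q}$ lies strictly below the Townes mass $\|R\|_2^2$.

Next let $V\in L^\infty(\mathbb R^d)$ be real and periodic. Let $E_*$ be the bottom of the spectrum of $-\Delta+V$, and let $\varphi>0$ be the corresponding periodic eigenfunction. The substitution $u=\varphi v$ turns
$$-\Delta u+(V-E_*)u+\lambda u=|u|^{p-2}u$$
into (1), with $a=\varphi^2I$, $m=\varphi^2dx$ and $n=\varphi^pdx$. The solitons of [IW] have frequency $E_*-\lambda$. By construction they form a band-edge family, since $\Phi$ differs from a linear map by a bounded function.

**Theorem C.** *Let $d\ge1$ and $p=2+4/d$, and let $V$ be nonconstant. Every band-edge family satisfies*
$$\|u_\lambda\|_2^2=\mu_{\rm hom}-\zeta_{1*}\lambda+o(\lambda),\qquad\zeta_{1*}=\frac{2\kappa\,\mu_{\rm hom}}{\|R\|_2^2}>0 .$$
*Thus the positive slope conjecture holds. Moreover, the critical mass of $E=\frac12T-\frac1pN$ lies in $(0,\mu_{\rm hom})$, and a ground state exists at that mass.*

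From now on a *defected grid* is any infinite connected subgraph $\mathcal G\subsetneq\mathcal Q$. A *defect* is the set of removed edges lying in one face of $\mathcal G$, when this set is nonempty.

**Theorem D.** *Let $\mathcal G$ be a defected grid and let $2<p<6$.*

(i) *$\mathcal E_{\mathcal G}(\mu)<\mathcal E_{\mathcal Q}(\mu)$ for all $\mu>\mu_{p,\mathcal G}$. For $4\le p<6$ we have $\mu_{p,\mathcal G}<\mu_{p,\mathcal Q}$.*

(ii) *Suppose $\mathcal G$ is in one of the three classes of* [DT]. *That is, its defects have uniformly bounded size, and they are finite in number, or periodic along a strip containing them, or $\mathbb Z^2$-periodic. Then for $p=4$ ground states exist if and only if $\mu\ge\mu_{4,\mathcal G}$.*

Call a finite set of vertices *transversal* if its points lie in distinct rows, or lie in distinct columns. Consider three properties of a defected grid.

* **(S)** $\|u\|_2\le C\|u'\|_1$ for all $u\in W^{1,1}(\mathcal G)$.
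* **(P\*)** There is $C$ such that every transversal set admits infinite simple paths in $\mathcal G$, one from each of its points, using no edge more than $C$ times.
* **(M)** $\mu_{4,\mathcal G}>0$.

**Theorem E.**

(i) *For every defected grid,* (S) $\Leftrightarrow$ (P\*) $\Rightarrow$ (M).

(ii) (M) *implies that balls of radius $r$ have length at least $cr^2$, and that only finitely many defects are unbounded.*

(iii) *If the bounded defects have uniformly bounded size, then* (M) $\Leftrightarrow$ (S).

(iv) *In general* (M) *does not imply* (S).

Theorems D and E answer four questions from [DT, §2.4]: the energy comparison for $\mathbb Z^2$-periodic defects, a sharp form of their path condition (P), the number of unbounded defects, and volume growth. I do not settle existence of ground states for arbitrary defects.

## 2. Calculus in harmonic coordinates

The main idea is to transplant $R$ to $X$ through $\Phi$. The transplanted function has the homogenized mass and energy up to $O(\varepsilon^\infty)$. However, it fails to solve the equation at order $\varepsilon$ unless the medium is flat. Correcting it therefore gains order $\varepsilon^2$.

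Harmonic coordinates are a classical tool in homogenization. For graphs, $\Phi$ is the standard realization of Kotani and Sunada [KS].

### 2.1 Preliminaries

We use the following standard facts [K, CGNT].

* Every nonzero nonnegative $H^1$ solution of $-\Delta U+U=U^{p-1}$ is a translate of $R$.
* The kernel of $-\Delta+1-\psi'(R)$ is spanned by the $\partial_jR$.
* $R$ decays exponentially. By Harnack's inequality and interior estimates, $|\partial^\alpha R|\le C_\alpha R$. So all positive powers of $R$ lie in the Schwartz class $\mathcal S$.

Call an invariant signed measure *admissible* if it is Radon in case (G), or has bounded density in case (E). Suppose $\nu$ is admissible with $\nu(C_0)=0$. The Lax–Milgram theorem on $X/\mathbb Z^d$ gives a periodic $\chi$ with $T(\chi,v)=\int v\,d\nu$ for all compactly supported $v$. This $\chi$ is Lipschitz: in case (G) its derivative has bounded variation on each edge, and in case (E) Schauder estimates apply.

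To construct $\Phi$, start with an edgewise affine (or linear) map satisfying $\Phi(gx)=\Phi(x)+g$. Add to each component the periodic function that minimizes its energy on $C_0$. The result is Lipschitz and satisfies
$$T(\Phi_i,v)=0\ \ (v\text{ compactly supported}),\qquad\Gamma(\Phi_i,\chi)(C_0)=0\ \ (\chi\text{ periodic}).\tag{3}$$
The matrix $\Gamma(\Phi_i,\Phi_j)(C_0)$ is positive definite, since no nontrivial combination of the $\Phi_i$ is constant. A linear change of coordinates gives (2).

In the rest of this section and in Section 3, the medium is normalized. For $0<\varepsilon\le1$ and $y\in\mathbb R^d$ write
$$f_\varepsilon=f(\varepsilon\Phi-y),\qquad\int_\varepsilon=\varepsilon^d\int_X,\qquad|u|_p^p=\int_\varepsilon|u|^pdn,$$
$$(u,v)=\varepsilon^{d-2}T(u,v)+\int_\varepsilon uv\,dm,\qquad\|u\|^2=(u,u).$$
All estimates are uniform in $y$. With $\lambda=\varepsilon^2$ and $U=\varepsilon^{-2/(p-2)}u$, equation (1) becomes
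$$(U,v)=\int_\varepsilon\psi(U)v\,dn .\tag{4}$$
Also $\inf\|u\|^2/|u|_p^2=\lambda^{-\theta}J(\lambda)$.

### 2.2 Compactness

**Lemma 1.** (a) *If $\nu$ is admissible and $2\le q\le p$, then $\int_\varepsilon|u|^qd|\nu|\le C\|u\|^q$.*

(b) *Consider a sequence $(\varepsilon,y,u)$ with $\varepsilon\to0$ and $\|u\|\le C$. Some subsequence has a limit $u_\infty\in H^1(\mathbb R^d)$ in the following sense. For all admissible $\nu$, all $f\in\mathcal S$ and $\beta(t)\in\{t,t^2,\psi(t)\}$,*
$$\int_\varepsilon f_\varepsilon\,\beta(u)\,d\nu\to\langle\nu\rangle\int f\beta(u_\infty),\qquad\|u_\infty\|_p\le\liminf|u|_p .$$
*If $\liminf|u|_p>0$, the points $y$ can be chosen so that $u_\infty\ne0$.*

*Proof.* Let $\bar u_g$ be the $m$-average of $u$ on $C_g=gC_0$. Let $W_0$ be a finite connected subgraph (or a ball) containing all $C_g$ with $|g|_\infty\le1$, and put $W_g=gW_0$. The Sobolev–Poincaré inequality gives
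$$\|u-\bar u_g\|_{L^q(W_g,|\nu|)}+\max_{|g'-g|_\infty\le1}|\bar u_{g'}-\bar u_g|\le C\,T(u;W_g)^{1/2}.\tag{5}$$
The $W_g$ have bounded overlap, so
$$\Big(\varepsilon^d\sum_gT(u;W_g)^{q/2}\Big)^{1/q}\le C\varepsilon^{1-d/2+d/q}\|u\|\le C\varepsilon^\theta\|u\| .$$

Let $\tilde u$ be the multilinear interpolant on $\mathbb R^d$ with value $\bar u_g$ at $\varepsilon\Lambda g-y$. By (5), $\|\tilde u\|_{H^1}\le C\|u\|$. Up to an error $O(\varepsilon^\theta\|u\|)$ in the rescaled $L^q$ norm, $u$ equals $\bar u_g$ on each $C_g$. Up to the same error in $L^q(\mathbb R^d)$, $\tilde u$ equals $\bar u_g$ on each box $\varepsilon\Lambda(g+[0,1)^d)-y$. The volume of this box times $\langle\nu\rangle$ equals $\varepsilon^d\nu(C_g)$.

Part (a) now follows from the Sobolev inequality for $\tilde u$. In (b), Hölder's inequality and the smoothness and decay of $f$ give
$$\int_\varepsilon f_\varepsilon\beta(u)\,d\nu=\langle\nu\rangle\int f\beta(\tilde u)+o(1),\qquad|u|_p=\|\tilde u\|_p+o(1).$$
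Let $u_\infty$ be a weak limit of $\tilde u$, and apply Rellich's theorem. The last assertion is Lions' vanishing lemma [L] applied to $\tilde u$. ∎

### 2.3 Three identities

**Lemma 2.** *Let $f\in\mathcal S$, let $v\in H^1(X)$, and let $\nu$ be admissible.*

(a) *$\int_\varepsilon f_\varepsilon\,d\nu=\langle\nu\rangle\int f+O(\varepsilon^\infty)$, uniformly for $f$ in bounded subsets of $\mathcal S$.*

(b) *$\varepsilon^{-2}T(f_\varepsilon,v)=-\sum_{i,j}\int(\partial_{ij}f)_\varepsilon\,v\,d\Gamma(\Phi_i,\Phi_j)$.*

(c) *If $\langle\nu\rangle=0$ and $\chi$ is the periodic solution associated with $\nu$, then*
$$\Big|\int_\varepsilon f_\varepsilon v\,d\nu\Big|\le C\varepsilon\|v\|,\qquad\int_\varepsilon f_\varepsilon v\,d\nu=(\varepsilon^2f_\varepsilon\chi,v)+O(\varepsilon^2)\|v\| .$$

*Proof.* (a) The integral equals $\int_{C_0}\varepsilon^d\sum_gf(\varepsilon\Phi(x)-y+\varepsilon\Lambda g)\,d\nu(x)$. Apply Poisson summation to the inner sum.

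In (b) and (c) we may assume by density that $v$ has compact support.

(b) The chain and product rules give
$$T(f_\varepsilon,v)=\varepsilon\sum_iT\big(\Phi_i,(\partial_if)_\varepsilon v\big)-\varepsilon^2\sum_{i,j}\int(\partial_{ij}f)_\varepsilon v\,d\Gamma(\Phi_i,\Phi_j).$$
The first sum vanishes by (3).

(c) Test the equation of $\chi$ with $f_\varepsilon v$:
$$\int_\varepsilon f_\varepsilon v\,d\nu=\int_\varepsilon f_\varepsilon\,d\Gamma(\chi,v)+\varepsilon\sum_j\int_\varepsilon(\partial_jf)_\varepsilon v\,d\Gamma(\chi,\Phi_j).$$
Since $\varepsilon^dT(v)\le\varepsilon^2\|v\|^2$, both terms are $O(\varepsilon)\|v\|$, by Cauchy–Schwarz and Lemma 1(a). This proves the first estimate.

By (3), the admissible measure $\Gamma(\chi,\Phi_j)$ has mean zero. The first estimate applies to it, so the second term is in fact $O(\varepsilon^2)\|v\|$. The first term equals
$$\varepsilon^dT(f_\varepsilon\chi,v)-\varepsilon\sum_j\int_\varepsilon\chi\,(\partial_jf)_\varepsilon\,d\Gamma(\Phi_j,v)=(\varepsilon^2f_\varepsilon\chi,v)+O(\varepsilon^2)\|v\| .\qquad∎$$

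For a family $H=(H_k)$ in $\mathcal S$, define
$$\ell_H(v)=\sum_k\int_\varepsilon(H_k)_\varepsilon v\,d\nu_k,\qquad w_H=\varepsilon^2\sum_k(H_k)_\varepsilon\chi_k .$$
Then $\|w_H\|=O(\varepsilon)$, while all rescaled $L^q$ norms of $w_H$ are $O(\varepsilon^2)$. Lemma 2 and the identity $\langle\chi_l\nu_k\rangle=\langle\Gamma(\chi_k,\chi_l)\rangle$ give
$$|\ell_H(v)|\le C\varepsilon\|v\|,\qquad\ell_H(v)=(w_H,v)+O(\varepsilon^2)\|v\|,\tag{6}$$
$$\ell_H(f_\varepsilon)=O(\varepsilon^\infty),\qquad\ell_H(w_{H'})=\varepsilon^2[H,H']+O(\varepsilon^\infty).\tag{7}$$
If $H_{ij}=\partial_{ij}f$, Lemma 2(b) gives the exact formula
$$(f_\varepsilon,v)-\int_\varepsilon(H_0)_\varepsilon v\,dn=\int_\varepsilon(-\Delta f+f-H_0)_\varepsilon\,v\,dm-\ell_H(v).\tag{8}$$
In particular,
$$(R_\varepsilon,v)-\int_\varepsilon\psi(R_\varepsilon)v\,dn=-\ell_F(v).\tag{9}$$

## 3. Proof of Theorem A

**Step 1: the sign of $\kappa$.** For $z\in\mathbb R^d$ put $\chi^z=\sum_kF_k(z)\chi_k$. Then
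$$\kappa=\int_{\mathbb R^d}\langle\Gamma(\chi^z,\chi^z)\rangle\,dz\ge0 .$$
If $\kappa=0$, every $\chi^z$ is constant, so $\sum_kF_k(z)\nu_k=0$ for all $z$. Evaluate this on a bounded Borel set $Y$ and put $b_k=\nu_k(Y)$. We obtain
$$b_0R^{p-1}+\sum b_{ij}\partial_{ij}R=0,$$
with $(b_{ij})$ symmetric. Integration gives $b_0=0$. The Fourier transform then gives $b_{ij}=0$. So the medium is flat. The converse is clear, and (a) is proved.

**Step 2: a test function.** Put $w=w_F$. Since $\langle\chi_kn\rangle=0$, Lemma 2(a) gives $\int_\varepsilon\psi(R_\varepsilon)w\,dn=O(\varepsilon^\infty)$. By (6), (7) and (9),
$$\|R_\varepsilon\|^2=\rho+O(\varepsilon^\infty),\qquad(R_\varepsilon,w)=-\kappa\varepsilon^2+O(\varepsilon^\infty),\qquad\|w\|^2=\kappa\varepsilon^2+O(\varepsilon^3).$$
By convexity, $|R_\varepsilon+w|_p^p\ge\rho-O(\varepsilon^\infty)$. Testing with $R_\varepsilon+w$ gives
$$\lambda^{-\theta}J(\lambda)\le\rho^{-2/p}\big(\rho-\kappa\varepsilon^2+O(\varepsilon^3)\big).\tag{10}$$

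**Step 3: minimizers.** Fix $\lambda$. Summing the local Sobolev inequalities that follow from (5) gives
$$N(u)\le C\sup_gN(u;C_g)^{1-2/p}\,\big(T(u)+M(u)\big).$$
So a minimizing sequence with $N=1$ has, after translations, a weak limit with $N>0$. The Brezis–Lieb lemma and the strict subadditivity of $t^{2/p}$ show that this limit is a minimizer. Its absolute value is also a minimizer.

A multiple $U$ of any nonnegative minimizer solves (4). By (10),
$$\|U\|^2=|U|_p^p=\big(\lambda^{-\theta}J(\lambda)\big)^{p/(p-2)}\le\rho+o(1).$$
Along any sequence $\varepsilon\to0$, Lemma 1 gives a subsequence with a nonzero limit $U_\infty\ge0$. Take $v=f_\varepsilon$ in (4), and use Lemmas 2(b) and 1(b). This gives $-\Delta U_\infty+U_\infty=U_\infty^{p-1}$.

After shifting $y$, we have $U_\infty=R$. Hence $|U|_p^p\to\rho$ and $\int_\varepsilon\psi(U)R_\varepsilon\,dn\to\rho$. By (4),
$$\|U-R_\varepsilon\|^2=|U|_p^p-2\int_\varepsilon\psi(U)R_\varepsilon\,dn+\|R_\varepsilon\|^2\to0 .\tag{11}$$
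Thus the minimizers form a band-edge family.

**Step 4: a linear estimate.** Let $B(r,v)=(r,v)-\int_\varepsilon\psi'(R_\varepsilon)rv\,dn$. We claim that for small $\varepsilon$
$$\|r\|\le C\sup_{\|v\|\le1}B(r,v)+C\sum_j\Big|\int_\varepsilon r\,(\partial_jR)_\varepsilon\,dm\Big| .\tag{12}$$
Otherwise there is a sequence with $\varepsilon\to0$ and $\|r\|=1$ along which both the supremum and the sum tend to zero. Testing with $f_\varepsilon$ shows that the limit $r_\infty$ lies in the kernel of $-\Delta+1-\psi'(R)$. It is also orthogonal to that kernel, so $r_\infty=0$. Lemma 1(b) then gives $\int_\varepsilon\psi'(R_\varepsilon)r^2dn\to0$. Hence $B(r,r)\to1$, a contradiction.

**Step 5: the shape of a band-edge family.** Let $U$ be any rescaled band-edge family. By definition $|U-R_\varepsilon|_p\to0$, so (11) holds.

Choose $y$ to minimize $\int_\varepsilon(U-R_\varepsilon)^2dm$ over $|y-y_\lambda|\le1$. By Lemma 2(a), $y-y_\lambda\to0$, so the minimum is interior. Thus $h=U-R_\varepsilon$ satisfies
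$$\|h\|\to0,\qquad\int_\varepsilon h\,(\partial_jR)_\varepsilon\,dm=0 .$$

Let $\tau=\min(1,p-2)$. Subtract (9) from (4), and use Taylor's formula and Hölder's inequality:
$$B(h,v)=\ell_F(v)+O(|h|_p^{1+\tau})\|v\| .\tag{13}$$
By (6), $B(w,v)=\ell_F(v)+O(\varepsilon^2)\|v\|$. Put $r=h-w$, so that $|h|_p\le C(\varepsilon^2+\|r\|)$. Then (12) gives
$$\|r\|\le C\varepsilon^2+C\|r\|^{1+\tau}.$$
Since $\|r\|\to0$, it follows that $\|r\|=O(\varepsilon^2)$.

So all rescaled $L^q$ norms of $h$ with $2\le q\le p$ are $O(\varepsilon^2)$. From (6), (7) and (13) we obtain, for all $f$ and $H$ in $\mathcal S$,
$$B(h,f_\varepsilon)=o(\varepsilon^2),\qquad\ell_H(h)=\varepsilon^2[H,F]+O(\varepsilon^3).\tag{14}$$

**Step 6: mass and level.** Let $D=\frac2{p-2}+z\cdot\nabla$ and $Z=DR$. The function $R_t(z)=e^{2t/(p-2)}R(e^tz)$ solves
$$-\Delta R_t+e^{2t}R_t=\psi(R_t).\tag{15}$$
The first two derivatives at $t=0$ of the family $(\psi(R_t),\partial_{ij}R_t)$ are
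$$F'=(D+2)F=\big(\psi'(R)Z,\ \partial_{ij}Z\big),$$
$$F''=(D+2)^2F=\big(\psi'(R)DZ+\psi''(R)Z^2,\ \partial_{ij}DZ\big).$$
Differentiate (15) once and apply (8):
$$B(Z_\varepsilon,v)=-2\int_\varepsilon R_\varepsilon v\,dm-\ell_{F'}(v).\tag{16}$$
The operator $D-s$ is skew-symmetric in $L^2(\mathbb R^d)$, so $[F',F]=(s+2)\kappa$. Taking $v=h$ in (16) and using (14),
$$2\int_\varepsilon R_\varepsilon h\,dm=-(s+2)\kappa\varepsilon^2+o(\varepsilon^2).\tag{17}$$
This proves (c), because
$$\lambda^{-s}M(u_\lambda)=\int_\varepsilon U^2dm=\|R\|_2^2+2\int_\varepsilon R_\varepsilon h\,dm+O(\varepsilon^4).$$

Similarly, (9) gives $B(R_\varepsilon,h)=-(p-2)\int_\varepsilon\psi(R_\varepsilon)h\,dn-\ell_F(h)$. By (14),
$$|U|_p^p=\rho+p\int_\varepsilon\psi(R_\varepsilon)h\,dn+O(\varepsilon^4)=\rho-\frac p{p-2}\kappa\varepsilon^2+o(\varepsilon^2).$$
For minimizers, $\lambda^{-\theta}J(\lambda)=|U|_p^{p-2}$. This completes (b).

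**Step 7: a negative direction.** Now $s=0$, so $D$ is skew-symmetric and $\int RZ=0$. Define $B_U$ like $B$, with $U$ in place of $R_\varepsilon$. Put $v_0=Z_\varepsilon+w_{F'}$. By (6), (7) and (16),
$$B(v_0,v_0)=-4\int_\varepsilon R_\varepsilon w_{F'}\,dm-\varepsilon^2[F',F']+o(\varepsilon^2).$$
Also
$$4\int_\varepsilon Uv_0\,dm=4\int_\varepsilon R_\varepsilon w_{F'}\,dm+4\int_\varepsilon Z_\varepsilon h\,dm+o(\varepsilon^2).$$
Since $R^{p-4}Z^2$ is bounded, we have pointwise
$$|\psi'(U)-\psi'(R_\varepsilon)-\psi''(R_\varepsilon)h|\,Z_\varepsilon^2\le C(h^2+|h|^p).$$
(Treat the cases $|h|\le R_\varepsilon/2$ and $|h|>R_\varepsilon/2$ separately.) Hence
$$B_U(v_0,v_0)-B(v_0,v_0)=-\int_\varepsilon\psi''(R_\varepsilon)Z_\varepsilon^2h\,dn+o(\varepsilon^2).$$
Differentiate (15) twice, and apply (8) with $f=DZ$, $H=F''$ and $v=h$. By (14),
$$4\int_\varepsilon Z_\varepsilon h\,dm-\int_\varepsilon\psi''(R_\varepsilon)Z_\varepsilon^2h\,dn=-4\int_\varepsilon R_\varepsilon h\,dm-\varepsilon^2[F'',F]+o(\varepsilon^2).$$
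Skew-symmetry gives $[F',F']+[F'',F]=8\kappa$. Combining these formulas with (17),
$$B_U(v_0,v_0)+4\int_\varepsilon Uv_0\,dm=-4\kappa\varepsilon^2+o(\varepsilon^2).$$

Finally let $v=v_0-bU$, where $b=\int_\varepsilon Uv_0\,dm\big/\int_\varepsilon U^2dm=O(\varepsilon^2)$. Then $\int Uv\,dm=0$. By (16), $B_U(v_0,U)=-2\int_\varepsilon U^2dm+o(1)$. Therefore
$$B_U(v,v)=-4\kappa\varepsilon^2+o(\varepsilon^2)<0 .$$
This proves (d). ∎

## 4. Proofs of Theorems B and C

For $0<\vartheta<1$, minimizing first in $\lambda$ gives
$$\inf_{\lambda>0}\lambda^{-\vartheta}J(\lambda)=c_\vartheta\inf_u\frac{T(u)^{1-\vartheta}M(u)^\vartheta}{N(u)^{2/p}},\qquad c_\vartheta=\vartheta^{-\vartheta}(1-\vartheta)^{\vartheta-1}.\tag{18}$$
If the left infimum is attained at $\lambda_0$, a minimizer for $J(\lambda_0)$ attains the right one. The function $J$ is positive and concave, hence continuous. So only its behaviour at $0$ and at $\infty$ matters.

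On $\mathbb R^d$, the function $\lambda^{-\theta}J(\lambda)$ is the constant $j_0=\rho^{1-2/p}$ [W1]. In a non-flat medium, Theorem A gives, in the original units,
$$\lambda^{-\theta}J(\lambda)\to j_{\rm hom}:=\bar m\,\bar n^{-2/p}j_0\quad\text{strictly from below as }\lambda\downarrow0 .\tag{19}$$

Let $K^*=\sup N/(M^{p/2-1}T)$, which corresponds to $\vartheta=1-2/p$. Since
$$E=\frac T2\Big(1-\frac2p\,M^{p/2-1}\cdot\frac N{M^{p/2-1}T}\Big),$$
the critical mass equals $(p/2K^*)^{2/(p-2)}$. Spreading test functions show that $\mathcal E(\mu)\le0$. Hence there is no ground state below the critical mass. If $K^*<\infty$, there is one at the critical mass exactly when $K^*$ is attained.

Note that $\theta>1-2/p$ for $p<2+4/d$, with equality at $p=2+4/d$. At that exponent the level $j_{\rm hom}$ corresponds to the mass $\mu_{\rm hom}$, because the critical mass of $\mathbb R^d$ is $\|R\|_2^2$ [W1].

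We also use the *dichotomy lemma* for metric graphs with $2<p<6$: a nonzero weak limit of a minimizing sequence for $\mathcal E(\mu)$ is a ground state. See [ADST, Lemma 3.2] and [DT, Lemma 4.8]. Its proof does not use the shape of the graph.

**Proof of Theorem B.** The matrix $(\Phi_i'\Phi_j')$ has rank at most one. For $d\ge2$ it cannot be the identity. So the graph is not flat, and (19) holds.

The one-dimensional inequality $N\le CM^{(p+2)/4}T^{(p-2)/4}$ gives
$$J(\lambda)\ge c\lambda^{1/2+1/p}.\tag{20}$$
Since $\theta<\frac12+\frac1p$, we get $\lambda^{-\theta}J(\lambda)\to\infty$ as $\lambda\to\infty$. With (19), the infimum (18) for $\vartheta=\theta$ is attained, and it is less than $j_{\rm hom}$. This proves (i). For $p=2+4/d$ it also shows that $0<\mu_{p,\mathcal G}<\mu_{\rm hom}$, and that a ground state exists at $\mu_{p,\mathcal G}$.

If $p<2+4/d$, then $\lambda^{-(1-2/p)}J(\lambda)\to0$ as $\lambda\downarrow0$. Hence $\mu_{p,\mathcal G}=0$.

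Let $q=2+4/d<p<6$. Summing over edges gives $\|u\|_p\le C(\|u\|_q+\|u'\|_2)$. Theorem A(b) for the exponent $q$ then yields $J(\lambda)\ge c\lambda^{1-2/q}$ for $\lambda\le1$. With (20), this shows that $\lambda^{-(1-2/p)}J(\lambda)$ tends to infinity at both ends. So $K^*$ is finite and attained.

Finally let $\mu>\mu_{p,\mathcal G}$, so that $\mathcal E(\mu)<0$. Minimizing sequences are bounded in $H^1$ because $p<6$. They do not tend to zero uniformly, because their energy stays negative and away from zero. After translations they have a nonzero weak limit, which is a ground state.

For a discrete graph, let $m=n$ be the counting measure on the vertices. Minimizers are affine on edges, so $T$ is the discrete Dirichlet form. The medium is not flat, since $m$ is atomic and $\Gamma(\Phi_i,\Phi_i)$ is not. The bound $J(\lambda)\ge\lambda$ replaces (20). ∎

**Proof of Theorem C.** The function $\varphi$ is $C^{1,\alpha}$, so we are in case (E). Flatness would make $\varphi^p$ proportional to $\varphi^2$. Then $\varphi$, and hence $V$, would be constant. So $\kappa>0$, and the expansion is Theorem A(c).

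Let $\varphi^2$ have Lebesgue average one. Testing the cell problem with linear functions shows that the homogenized matrix $a_*$ of $\varphi^2I$ satisfies $a_*\le I$. Hence $\bar m=(\det a_*)^{1/2}\le1$. By Jensen's inequality, $\bar n\ge\bar m$. So $j_{\rm hom}\le j_0$, as already observed in [IW].

For large $\lambda$, comparison with $V=0$ gives $J(\lambda)\ge j_0(\lambda-\|V-E_*\|_\infty)^\theta$. Therefore $\liminf_{\lambda\to\infty}\lambda^{-\theta}J(\lambda)\ge j_{\rm hom}$. By (19), the infimum (18) for $\vartheta=\theta$ is attained and lies in $(0,j_{\rm hom})$. ∎

## 5. Proof of Theorem D

**Part (i).** Suppose $\mathcal Q$ has a ground state $u$ of mass $\mu$. We show that $\mathcal E_{\mathcal G}(\mu)<\mathcal E_{\mathcal Q}(\mu)$.

This suffices. By Theorem B it covers every positive $\mu\ge\mu_{p,\mathcal Q}$. At $\mu=\mu_{p,\mathcal Q}$ it gives $\mathcal E_{\mathcal G}(\mu)<0$, hence $\mu_{p,\mathcal G}<\mu_{p,\mathcal Q}$. Between the two critical masses, $\mathcal E_{\mathcal G}<0=\mathcal E_{\mathcal Q}$.

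We may take $u>0$. It solves (1) with $\lambda>0$ and tends to zero at infinity. Testing with $e^{\eta\min(|x|,L)}u$ and letting $L\to\infty$ gives Agmon's estimate $\int e^{\eta|x|}(u^2+u'^2)<\infty$ for small $\eta>0$.

For an edge $e$ of $\mathcal Q$ put
$$\Psi(e)=E(u;e)-\mu^{-1}\mathcal E_{\mathcal Q}(\mu)\,M(u;e).$$
Then $\sum_e\Psi(e)=0$. By [DT, Proposition 4.2], $E(u;e)>0$ for all but finitely many edges. Since $\mathcal E_{\mathcal Q}\le0$, the same holds for $\Psi$.

Let $g$ range over the group generated by the integer translations and the reflection in the diagonal. This group acts simply transitively on the edges. Put $v_g=u\circ g|_{\mathcal G}$ and $t_g=\mu/M(v_g)>1$.

Suppose that $\mathcal E_{\mathcal G}(\mu)\ge\mathcal E_{\mathcal Q}(\mu)$. Testing with $\sqrt{t_g}\,v_g$ gives
$$\sum_{e\in\mathcal G}\Psi(ge)\ge\frac1p\big(t_g^{p/2-1}-1\big)N(v_g)>0\qquad\text{for all }g.\tag{21}$$

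*Case 1: $\mathcal G$ contains arbitrarily large full squares.* Choose $g$ so that $\Psi(ge)>0$ for every removed edge $e$. The left side of (21) equals $-\sum_{e\notin\mathcal G}\Psi(ge)<0$, a contradiction.

*Case 2: every point lies within bounded distance of a removed edge.* Then $\inf_gt_g>1$. So for some $\delta>0$, the function $\tilde\Psi(e)=\Psi(e)-\delta N(u;e)$ satisfies
$$\sum_{e\in\mathcal G}\tilde\Psi(ge)\ge0\ \text{ for all }g,\qquad\sum_{e\in\mathcal Q}\tilde\Psi(e)<0 .\tag{22}$$
Let $|e|$ be the distance from the midpoint of $e$ to the origin. Then $\big||g^{-1}0|-|e|\big|\le|ge|$. Hence, for every $e$,
$$\sum_ge^{-\eta|g^{-1}0|}\tilde\Psi(ge)\le e^{-\eta|e|}\sum_{e'\in\mathcal Q}\Big(\tilde\Psi(e')+|\tilde\Psi(e')|\big(e^{\eta|e'|}-1\big)\Big).$$
For small $\eta$ the last sum is negative. Now sum over $e\in\mathcal G$. The double series converges absolutely, and the result contradicts the first inequality in (22).

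**Part (ii).** The $\mathbb Z^2$-periodic case is contained in Theorem B. In the other two cases the removed edges lie in a strip. By [DT, Theorem 2.27], $\mu_*=\mu_{4,\mathcal G}$ is positive, and ground states exist above $\mu_*$ but not below it. By part (i) and Theorem B,
$$\mu_*<\mu_{4,\mathcal Q}<\|R\|_2^2 .\tag{23}$$

Take positive ground states $u_k$ with masses $\mu_k\downarrow\mu_*$ and multipliers $\lambda_k$. They are bounded in $H^1$. From $2T(u_k)<N(u_k)$ and $\lambda_k\mu_k=N(u_k)-T(u_k)$ we get
$$T(u_k)<\lambda_k\mu_k<N(u_k).\tag{24}$$

*The sequence does not spread.* Suppose $\varepsilon^2=\lambda_k\to0$ along a subsequence. The boundary of each defect is connected [DT, Lemma 2.6] and has bounded length. Extend $u_k$ to $\mathcal Q$ as follows. Give the removed vertices of each defect the value of $u_k$ at one vertex of its boundary, and interpolate affinely on the removed edges. The extension has $T\le CT(u_k)$ and $M\le C$.

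By (24), $U_k=u_k/\varepsilon$ then satisfies $\|U_k\|\le C$ and $|U_k|_4^4\ge\mu_*$ on $\mathcal Q$. Lemma 1 gives a nonzero limit $U_\infty\ge0$.

Test the equation on $\mathcal G$ with $f_\varepsilon$. The rescaled integrals of powers of $|f_\varepsilon|$ and $|(\nabla f)_\varepsilon|$ over the strip are $O(\varepsilon)$. So by Hölder's inequality the removed edges contribute $o(1)$. As in Step 3, we get $U_\infty=R$ after a shift. By Cauchy–Schwarz,
$$\|R\|_2^2=\lim\varepsilon^2\int_{\mathcal G}U_kR_\varepsilon\,dx\le\mu_*^{1/2}\|R\|_2 .$$
This contradicts (23). Hence $\lambda_k\ge c>0$, and $N(u_k)$ is bounded below by (24).

*The sequence does not leave the defects.* Let $\delta_k$ be the supremum of $u_k$ over the endpoints in $\mathcal G$ of removed edges. Suppose $\delta_k\to0$ along a subsequence. Then $(u_k-\delta_k)_+$ extends by zero to $\mathcal Q$. The truncation does not increase $T$ or $M$, and it changes $N$ by $o(1)$. So $K^*(\mathcal Q)\ge2/\mu_*$, that is, $\mu_{4,\mathcal Q}\le\mu_*$. This again contradicts (23).

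Thus $\delta_k\ge c>0$. There are finitely many such endpoints, modulo the period if there is one. So after translations $u_k$ has a nonzero weak limit. The sequence $\sqrt{\mu_*/\mu_k}\,u_k$ is minimizing at mass $\mu_*$, and the dichotomy lemma concludes the proof. ∎

## 6. Proof of Theorem E

For a finite vertex set $A$, let $\partial A$ be the set of edges of $\mathcal G$ with exactly one endpoint in $A$. Property (S) is equivalent to
$$|\partial A|\ge c|A|^{1/2}\qquad\text{for all finite }A.\tag{25}$$
In one direction, apply (S) to the affine interpolant of $1_A$. In the other, the coarea formula bounds the $\ell^2$ norm of the vertex values of $u$ by $c^{-1}\|u'\|_1$, and $u$ varies by at most $\int_e|u'|$ on each edge $e$.

**Part (i).** Applying (S) to $u^2$ gives $N\le KMT$ for $p=4$. This inequality is equivalent to (M).

Assume (P\*). Pick one point of $A$ in each row that $A$ meets. The paths from these points must cross $\partial A$, so $A$ meets at most $C|\partial A|$ rows. The same holds for columns, and (25) follows.

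Conversely, assume (25). We adapt Gustin's boxing argument [Gu]. Fix $x\in A$, and let $\mathcal B(x,t)$ be the closed ball in the graph distance. For integers $t\ge0$ put $a(t)=|A\cap\mathcal B(x,t)|$. Let $b(t)$ count the edges of $\partial A$ whose endpoint in $A$ lies in $\mathcal B(x,t)$. Applying (25) to $A\cap\mathcal B(x,t)$ gives
$$c\sqrt{a(t)}\le b(t)+4\big(a(t+1)-a(t)\big).$$
Put $\alpha=c/24\le1$ and $\eta=c\alpha/2$. If $b(t)<\eta(t+1)$ for all $t$, induction gives $a(t)\ge\alpha^2(t+1)^2$. This is impossible because $A$ is finite. So each $x\in A$ has a radius $t_x$ with $b(t_x)\ge\eta(t_x+1)$.

Choose disjoint balls $\mathcal B(x_i,t_i)$ among these, greedily in order of decreasing radius. The balls $\mathcal B(x_i,2t_i)$ cover $A$, and $\sum(t_i+1)\le|\partial A|/\eta$. A transversal set $S$ has at most $4t_i+1$ points in $\mathcal B(x_i,2t_i)$. Therefore
$$|A\cap S|\le C|\partial A|,\qquad C=\lceil4/\eta\rceil .$$

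Now join a source to each point of $S$ with capacity one. Give every edge of $\mathcal G$ capacity $C$, and let the complement of a large ball be the sink. A cut has capacity $|S\setminus A|+C|\partial A|\ge|S|$ for some finite $A$. The integer max-flow min-cut theorem gives simple paths from all points of $S$ to the sink, using each edge at most $C$ times. Letting the ball grow and extracting a diagonal subsequence proves (P\*).

**Part (ii).** Suppose $N\le KMT$, and let $u$ vanish outside a set of length $|\Omega|$. Then $M^2\le|\Omega|N$, so
$$M(u)\le K|\Omega|\,T(u).\tag{26}$$
We follow Carron [C]. Write the length of the ball of radius $r$ about $x$ as $r^2v(r)$. Applying (26) to $(r-\operatorname{dist}(x,\cdot))_+$ gives
$$v(r/2)\le16K\,v(r)^2 .$$
If $16Kv(r)<1$, iteration gives $v(2^{-j}r)\to0$. But $v(t)\ge1/t$ for all $t$. Hence $v\ge1/(16K)$.

Suppose that removing a finite vertex set leaves $k$ infinite components. Fix a vertex $o$. For large $r$, these components contain $k$ disjoint balls of radius $r$ inside $\mathcal B(o,3r)$. That ball has length $O(r^2)$, because $\mathcal G\subset\mathcal Q$. So $k\le k_0$, where $k_0$ depends only on $K$.

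Now take $k\ge2$ unbounded faces. In each, choose a simple ray of the dual lattice. Let $\Sigma$ be a large square meeting all the rays. Their tails after the last visit to $\Sigma$ divide $\mathbb R^2\setminus\Sigma$ into $k$ sectors.

Each sector contains an unbounded part of $\mathcal G$. Otherwise its two bounding rays could be joined without crossing $\mathcal G$, and they would lie in the same face. Removing the vertices in $\Sigma$ leaves finitely many components, each inside one sector. At least $k$ of them are infinite, so $k\le k_0$.

**Part (iii).** Assume (M), and let all bounded faces have diameter at most $L$. It suffices to prove (25) for connected $A$. Adding the finite components of the complement to $A$ enlarges $A$ and shrinks $\partial A$. So we may assume that all components $Y_i$ of the complement are infinite. There are at most $k_0$ of them.

Let $\Pi_i$ be the set of edges between $A$ and $Y_i$. We claim that $\Pi_i$ has Euclidean diameter at most $C|\Pi_i|$. We use Timár's parity argument [T].

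Suppose $\Pi_i=\Pi'\sqcup\Pi''$, with both parts nonempty and at distance greater than $L$. The mod 2 boundary of a bounded face meets $\Pi_i$ in an even number of edges. It cannot meet both parts, so it meets $\Pi'$ evenly. Every cycle of $\mathcal G$ is a mod 2 sum of such boundaries, so every cycle meets $\Pi'$ evenly. But $A$ and $Y_i$ are connected, so some cycle crosses $\Pi'$ once and $\Pi''$ once. This contradiction proves the claim.

Thus $\partial A$ lies in at most $k_0$ Euclidean discs, with centres $z_i$ and radius $r=C|\partial A|$. Let $\Omega$ be the union of the edges with both ends in $A$. For $\ell\ge1$ put
$$u(x)=\min\Big\{1,\ \frac1\ell\log_+\frac{\min_i|x-z_i|}r\Big\}\quad\text{on }\Omega,\qquad u=0\quad\text{elsewhere}.$$
This function is continuous. It satisfies $T(u)\le Ck_0/\ell$ and $M(u)\ge|\Omega|-Ck_0e^{2\ell}r^2$.

Fix $\ell$ so large that $KCk_0/\ell\le\frac12$. Then (26) gives $|\Omega|\le C'|\partial A|^2$. Since $|\Omega|\ge|A|-1$, this proves (25).

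**Part (iv).** Start with the half-grid $\mathcal H=\{x_2\le0\}$. For $j\ge2$, add pairwise disjoint full square grids $S_j$ of side $j^2$, with bottom sides on the line $x_2=1$. Join $S_j$ to $\mathcal H$ by $j$ vertical edges, called doors, spaced $j$ apart. The vertex set of $S_j$ has more than $j^4$ points and only $j$ boundary edges. So (S) fails.

We now prove $N\le CMT$ for $p=4$. On $\mathcal H$ it follows by reflection from the inequality on $\mathcal Q$.

Let $a_j$ be the mean of $u$ on $S_j$. Extend $u-a_j$ by reflections, cut it off at scale $j^2$, and use Poincaré's inequality on $S_j$. The inequality on $\mathcal Q$ then gives
$$N(u-a_j;S_j)\le C\,M(u;S_j)\,T(u).$$

Let $S_j'\subset\mathcal H$ be the mirror image of $S_j$ in the line $x_2=\frac12$, and let $a_j'$ be the mean of $u$ on it. We compare $a_j$ with $a_j'$ in three steps.

1. By the trace and Poincaré inequalities, the mean on either square differs from the mean on one of its sides by at most $CT(u)^{1/2}$.
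2. The mean on the side facing the doors differs from the mean over the door endpoints by at most $j^{-1}\int_{\rm side}|u'|\le T(u)^{1/2}$.
3. Across each door, $u$ changes by at most $T(u)^{1/2}$.

Hence $|a_j-a_j'|^2\le CT(u)$. Either $|a_j|\le2|a_j'|$ or $|a_j|\le2|a_j-a_j'|$. In both cases,
$$|S_j|\,a_j^4\le16\,N(u;S_j')+C\,M(u;S_j)\,T(u).$$
The same alternative, used pointwise on a door $e$ and an adjacent edge $e'\subset\mathcal H$, gives
$$N(u;e)\le16\,N(u;e')+C\,M(u;e)\,T(u).$$
Summing over all squares and doors, $N(u)\le CN(u;\mathcal H)+CM(u)T(u)\le C'M(u)T(u)$. So (M) holds. ∎
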